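\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[title]{appendix}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multi-Reference Factor Analysis up to nearly full rank:\\
a sharp phase transition attained in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an $L\times L$ covariance matrix of unknown rank $r$ from two moments that survive unknown cyclic shifts, the power spectrum and the trispectrum. Landa and Shkolnisky gave an efficient algorithm for $r<\sqrt L$ and showed that recovery fails for $r=L$. They asked where the transition lies, both in principle and for polynomial-time algorithms. For complex factor models with random Gaussian loadings, we show that both questions have the same answer: $r=L-(1+o(1))\sqrt L$. If $r\le L-(1+\varepsilon)\sqrt L$, then with high probability a polynomial-time algorithm recovers the covariance exactly and stably, without knowing the rank or the factor variances. If $r\ge L-(1-\varepsilon)\sqrt L$, then with high probability a continuum of covariance matrices through the true one has the same two moments. Across the transition, the number of observations needed at a high noise level $\sigma$ jumps from order $\sigma^8$ to order $\sigma^{12}$.
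\end{abstract}

\section{Introduction}
Principal components analysis presupposes that the signals in a dataset are aligned. When each signal has been translated by an unknown amount, the sample covariance mixes all the translates of the true covariance. Aligning first is not an option if the signals are noisy or differ substantially from one another. Multi-Reference Factor Analysis (MRFA), introduced in~\cite{ALS,LS}, avoids alignment by working with shift-invariant moments. The basic question is how many factors these moments can resolve, and how many can be resolved efficiently. We show that the answer to both is all but about $\sqrt L$ of the $L$ possible ones.

\subsection{The setting}
We work in the Fourier domain, with indices in $\mathbb Z_L$. Put $\omega=e^{-2\pi\imath/L}$. The cyclic shift by $s$ is the matrix $R_s=\diag(\omega^{sj})_{j}$. An observation is
\begin{equation}\label{eq:obs}
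y=R_sx+\text{noise},\qquad x\sim\C\mathcal N(0,\Sigma),\qquad \text{noise}\sim\C\mathcal N(0,\sigma^2I),
\end{equation}
where $x$, $s$ and the noise are independent, the law of $s$ is arbitrary, and $\sigma$ is known. The power spectrum and the trispectrum are
\[
P_y[j]=\E|y_j|^2,\qquad T_y[j_1,j_2,j_3]=\E\big[y_{j_1}\overline{y_{j_2}}\,y_{j_3}\overline{y_{j_1-j_2+j_3}}\big].
\]
They do not change when $\Sigma$ is replaced by one of its \emph{shifts} $R_s\Sigma R_s^*$.

\begin{prob}[{\cite[Section 5]{LS}}]\label{prob}
For which ranks can $\Sigma$ be recovered, up to a shift, from $P_y$ and $T_y$? For which ranks can this be done in polynomial time?
\end{prob}

As in~\cite{LS}, the rank is not supplied, so every Hermitian positive semidefinite (PSD) matrix is a candidate. We treat covariances with random loadings,
\begin{equation}\label{eq:model}
\Sigma=\sum_{l=1}^r\lambda_lv_lv_l^*=V\Lambda V^*,\qquad v_l\ \text{i.i.d. }\C\mathcal N(0,I_L),\qquad
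\max_l\lambda_l\le\frac{\kappa}{r}\sum_l\lambda_l .
\end{equation}
Here $1\le r\le L$, and the factor variances $\lambda_l>0$ are deterministic and unknown. We fix the scale by $\sum_l\lambda_l^2=1$. The law of $\Sigma$ is unitarily invariant, so the model is the same in the time domain. Throughout, $\kappa\ge1$ and $\varepsilon\in(0,1)$ are fixed, $L$ is large, and constants may depend on $\kappa$ and $\varepsilon$.

\subsection{Related work}
The rank-one case was studied by Aizenbud, Landa and Shkolnisky~\cite{ALS}. Landa and Shkolnisky~\cite{LS} showed that the two moments determine each cyclic diagonal of $\Sigma$ up to a phase. They called the search for these phases \emph{circulant phase retrieval}, and solved it for $r<\sqrt L$ under a nondegeneracy condition. Their method uses entrywise products of two copies of $\Sigma$. These have rank up to $r^2$, so the method cannot pass $\sqrt L$. We know of no earlier efficient algorithm beyond that range.

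Circulant phase retrieval asks for a low-rank matrix in a given linear space, and the law of $y$ is a mixture of $L$ Gaussians in dimension $L$. General methods for these two tasks do not reach our range. The lifting method of~\cite{JLV} has a degree that grows with the rank, and the mixture algorithm of~\cite{GHK} needs the dimension to be quadratic in the number of components. For multi-reference alignment with finitely many templates, the experiments in~\cite{BBLS} suggest a computational barrier near $\sqrt L$ templates. Our result shows that MRFA has no such barrier. For bispectrum inversion see~\cite{BBMZS,DFZ}, and for the link between moment order and sample complexity see~\cite{BNR,BBE}.

We borrow several ideas. Maximizing the correlation with an ``anchor'' over a convex relaxation is the principle of PhaseMax~\cite{BR,GS}. Our anchor uses self-correction as in linearity testing~\cite{BLR}, and the doubling argument of Hyers~\cite{Hy}. The location of the threshold is the one predicted by the theory of random convex programs~\cite{Go,ALMT}. The closest sharp results for a non-Gaussian semidefinite problem concern ellipsoid fitting~\cite{BM,KS,MW,CPTX}, where the constraints are independent. Here they are all shifts of one matrix, compressed to the kernel of that same matrix. We handle this with Stein's method on the unitary group~\cite{CM}, a min--max comparison in the style of~\cite{Ch,PT}, and a splitting of vectors into sparse and flat parts as in~\cite{RV}.

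\subsection{Our contributions and main results}
\subsubsection{The phase transition}
With high probability, $\Sigma$ is an isolated solution of the moment equations if $r\le L-(1+\varepsilon)\sqrt L$, and lies on a continuum of solutions if $r\ge L-(1-\varepsilon)\sqrt L$ (Theorem~\ref{thm:transition}). For equal factor variances and $r\ge L/2$, we show that below the threshold the shifts of $\Sigma$ are the only solutions.

\subsubsection{A polynomial-time algorithm that reaches the transition}
Our main result, Theorem~\ref{thm:alg}, is that one algorithm recovers $\Sigma$ for every rank $1\le r\le L-(1+\varepsilon)\sqrt L$. It estimates the unknown phases from sums over triangles of entries, and then solves a single semidefinite program. It needs only $L^{O(1)}\sigma^8$ observations. Above the threshold the exponent of $\sigma$ becomes exactly $12$ (Corollary~\ref{cor:samples}).

\section{Invariant moments and identifiability of $\Sigma$}
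We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_p$ for $\ell_p$ norms, $\|\cdot\|$ for the operator norm and $|\cdot|_*$ for the nuclear norm. Also $\ip AB=\tr(A^*B)$. For $z\in\C^L$ define
\[
(z\circ A)[i,j]=z_{j-i}\,A[i,j].
\]
Products of vectors are entrywise. Let
\[
\cZ=\{z:\ z_0=0,\ z_{-m}=\overline{z_m}\},\qquad \cU=\{c:\ c_0=1,\ c_{-m}=\overline{c_m},\ |c_m|=1\}.
\]
The characters $\chi_s=(\omega^{-sm})_m\in\cU$ satisfy $\chi_s\circ A=R_sAR_s^*$. We fix $\alpha=0.001$.

Noise changes the moments by an explicit bias (Appendix~\ref{app:step1}), so until Section~\ref{sec:samples} we take $\sigma=0$. The first lemma is a quantitative form of~\cite[Lemma 2]{LS}.

\begin{lem}[Solutions of the moment equations]\label{lem:moments}
With probability $1-O(1/L)$, all entries of $\Sigma$ have modulus in $[L^{-3},L]$. In that case a covariance matrix has the same $P_y,T_y$ as $\Sigma$ if and only if it equals $c\circ\Sigma$ for some $c\in\cU$. Moreover, there is an absolute constant $C_1$ with the following property. From moments with entrywise error at most $\xi\le L^{-C_1}$, one can compute in polynomial time a Hermitian $X$ such that $|X-c\circ\Sigma|\le L^{C_1}\xi$ for some $c\in\cU$.
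\end{lem}

The proof is in Appendix~\ref{app:step1}. It remains to decide for which $c\in\cU$ the matrix $c\circ\Sigma$ is PSD. Near $c=\mathbf 1$ this is governed by the kernel of $\Sigma$, and the next proposition is the core of the paper.

\begin{prop}[Behavior on the kernel]\label{prop:kernel}
The following hold with probability $1-O(1/L)$.
\begin{enumerate}
\item[(a)] If $r\le L-(1+\varepsilon)\sqrt L$, then for every $z\in\cZ$ with $|\re z|_1\le L^\alpha|z|$ there is a unit vector $x\in\ker\Sigma$ with $x^*(z\circ\Sigma)x\le-|z|/L$.
\item[(b)] If $r\ge L-(1-\varepsilon)\sqrt L$, then there is a purely imaginary $z\in\cZ\setminus\{0\}$ such that $z\circ\Sigma$ is positive definite on $\ker\Sigma$.
\end{enumerate}
\end{prop}

The proof is in Appendices~\ref{app:low} and~\ref{app:high}. To see where the threshold comes from, let $k=L-r$. The imaginary vectors in $\cZ$ form a space of dimension about $L/2$. A uniformly random subspace of that dimension in the $k\times k$ Hermitian matrices meets the PSD cone when $L/2$ exceeds $k^2/2$~\cite{ALMT}. The work lies in proving that our structured subspace behaves in the same way.

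\begin{thm}[Phase transition]\label{thm:transition}
Call a covariance matrix a \emph{solution} if it has the same $P_y,T_y$ as $\Sigma$. The following hold with probability $1-O(1/L)$.
\begin{enumerate}
\item[(i)] If $r\le L-(1+\varepsilon)\sqrt L$, then $\Sigma$ is an isolated solution.
\item[(ii)] If $r\ge L-(1-\varepsilon)\sqrt L$, then $\Sigma$ is the endpoint of a nonconstant curve of positive definite solutions.
\item[(iii)] If $L/2\le r\le L-(1+\varepsilon)\sqrt L$ and $\lambda_1=\dots=\lambda_r$, then the shifts of $\Sigma$ are the only solutions.
\end{enumerate}
\end{thm}

\begin{proof}
For $c\in\cU$, the vector $z=c-\mathbf 1\in\cZ$ satisfies $|\re z|_1=|z|^2/2$, and $c\circ\Sigma=\Sigma+z\circ\Sigma$. Proposition~\ref{prop:kernel}(a) therefore gives
\begin{equation}\label{eq:isolated}
c\circ\Sigma\succeq0\ \text{ and }\ |c-\mathbf 1|\le2L^\alpha\quad\Longrightarrow\quad c=\mathbf 1 .
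\end{equation}
Together with Lemma~\ref{lem:moments}, this proves (i).

For (ii), take $z$ from Proposition~\ref{prop:kernel}(b) and set $c(t)=(e^{tz_m})_m\in\cU$. Then $c(t)\circ\Sigma=\Sigma+t\,z\circ\Sigma+O(t^2)$. For small $t>0$, the block of this matrix on the range of $\Sigma$ is positive definite. The Schur complement of that block is $t$ times a fixed positive definite matrix, plus $O(t^2)$. So $c(t)\circ\Sigma$ is positive definite.

Part (iii) is proved in Appendix~\ref{app:global}.
\end{proof}

\section{Recovering the covariance matrix $\Sigma$}
\subsection{Step 1: Recovering $\Sigma$ up to diagonal phases}
Given the moments and a bound $\xi$ on their error, we compute the matrix $X$ of Lemma~\ref{lem:moments}. With $\eta=L^{C_1}\xi$, we have $|X-c\circ\Sigma|\le\eta$ for an unknown $c\in\cU$.

\subsection{Step 2: Estimating the phases from triangles}
For $m,n,m+n\neq0$ define the triangle sum
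\[
t_X(m,n)=\sum_{i}X[i,i+m]\,X[i+m,i+m+n]\,X[i+m+n,i].
\]
Then $t_{c\circ\Sigma}(m,n)=c_mc_n\overline{c_{m+n}}\;t_\Sigma(m,n)$. The mean of $t_\Sigma(m,n)$ is positive, so each triangle sum is a noisy measurement of the bispectrum of $c$. When $r$ is comparable to $L$, the noise is as large as the signal. We reduce it by averaging over tetrahedra:
\begin{equation}\label{eq:tetra}
b_X(m,n)=\frac1{L-3}\sum_{p\notin\{0,-n,-m-n\}}t_X(m,n+p)\;t_X(n,p)\;\overline{t_X(m+n,p)} .
\end{equation}
The phases that involve $p$ cancel, so $b_{c\circ\Sigma}(m,n)=c_mc_n\overline{c_{m+n}}\;b_\Sigma(m,n)$.

Let $\beta(m,n)=b_X(m,n)/|b_X(m,n)|$, and put $\beta(m,L-m)=1$. Set $\gamma_1=1$. For $2\le m\le L$, let $m'$ be the largest power of two below $m$, and define
\begin{equation}\label{eq:march}
\gamma_m=\gamma_{m'}\,\gamma_{m-m'}\,\overline{\beta(m',m-m')} .
\end{equation}
Finally choose $\nu$ with $\nu^L=\gamma_L$. The \emph{anchor} is $a_m=\gamma_m\nu^{-m}$.

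\begin{prop}[Accuracy of the anchor]\label{prop:anchor}
There is an absolute constant $C_2$ such that, for every $r\le L$, the following holds with probability $1-O(1/L)$. Whenever $c\in\cU$ and $|X-c\circ\Sigma|\le L^{-C_2}$, we have $|a-c\chi_s|_\infty\le\frac12L^{\alpha-1/2}$ for some $s$.
\end{prop}

The proof is in Appendix~\ref{app:anchor}.

\subsection{Step 3: Resolving the phases exactly}
We solve the semidefinite program
\begin{equation}\label{eq:sdp}
\text{maximize }\ \re\sum_m\overline{a_m}\,w_m\quad\text{subject to}\quad
w_0=1,\ \ w_{-m}=\overline{w_m},\ \ |w_m|\le1,\ \ \overline w\circ X+\eta I\succeq0 .
\end{equation}

\medskip\noindent
\fbox{\parbox{0.97\linewidth}{\textbf{Algorithm 1} (Covariance recovery).

\textbf{Required:} the power spectrum and the trispectrum, with entrywise error at most $\xi$.

1. Compute $X$ as in Lemma~\ref{lem:moments}, and set $\eta=L^{C_1}\xi$.

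2. Compute the anchor $a$ by \eqref{eq:tetra} and \eqref{eq:march}.

3. Find a feasible point $w$ of \eqref{eq:sdp} whose value is within $\eta$ of the optimum.

4. Output $\widetilde\Sigma=\overline w\circ X$.}}
\medskip

\begin{thm}[Polynomial-time recovery]\label{thm:alg}
There is an absolute constant $C$ with the following property. If $1\le r\le L-(1+\varepsilon)\sqrt L$, then with probability $1-O(1/L)$, for every input with error $\xi\le L^{-C}$, Algorithm 1 returns $\widetilde\Sigma$ with
\[
\min_s|\widetilde\Sigma-R_s\Sigma R_s^*|\le L^C\xi .
\]
For $\xi>0$ it runs in time polynomial in $L$ and $\log(1/\xi)$. For $\xi=0$ the program \eqref{eq:sdp} has a unique maximizer, which gives a shift of $\Sigma$ exactly.
\end{thm}

\begin{proof}
Write $X=c\circ\Sigma+E$ with $|E|\le\eta$. The conclusion of Proposition~\ref{prop:kernel}(a) is invariant under shifts of $\Sigma$. After replacing $c$ by $c\chi_s$ and $\Sigma$ by the matching shift, we may thus assume that $|a-c|_\infty\le\frac12L^{\alpha-1/2}$.

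The point $c$ is feasible. Let $w$ be the computed point and put $z=\overline wc-\mathbf 1\in\cZ$. Since $|w_m|\le1$, we have $\re z_m\le0$. Since $w-c=c\overline z$, near-optimality gives
\[
-\eta\le\re\sum_m\overline{a_m}c_m\overline{z_m}\le-|\re z|_1+|a-c|_\infty|z|_1\le-|\re z|_1+\tfrac12L^\alpha|z| .
\]
So either $|z|\le2\eta$ or $|\re z|_1\le L^\alpha|z|$. In the second case, take $x$ from Proposition~\ref{prop:kernel}(a). Feasibility says that $\Sigma+z\circ\Sigma+\overline w\circ E\succeq-\eta I$, and testing this on $x$ gives $|z|\le2L\eta$. In both cases
\[
|\widetilde\Sigma-\Sigma|\le|z\circ\Sigma|+\eta\le L^{3/2}|z|+\eta\le L^3\eta .
\]
The diagonal of $X$ is at least $L^{-3}/2$, so the feasible set contains a ball of radius $L^{-O(1)}$ around $(1,0,\dots,0)$. The ellipsoid method~\cite{GLS} gives the running time.
\end{proof}

\begin{remark}
Proposition~\ref{prop:anchor} holds at every rank, including $r=L$. Thus $\overline a\circ X$ approximates a shift of $\Sigma$ with relative error $O(L^{\alpha-1/2})$ even above the threshold. What is lost there is the possibility of making the error arbitrarily small.
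\end{remark}

\section{Sample complexity}\label{sec:samples}
We return to $N$ independent observations from \eqref{eq:obs}, with $\sigma\ge1$.

\begin{cor}\label{cor:samples}
Put $q=4$ if $r\le L-(1+\varepsilon)\sqrt L$, and $q=6$ if $r\ge L-(1-\varepsilon)\sqrt L$. With probability $1-O(1/L)$ over $\Sigma$, the following hold.
\begin{enumerate}
\item[(a)] For any law of the shifts and any $\delta\in(0,1)$, a polynomial-time estimator is within $\delta$ of a shift of $\Sigma$, with probability at least $1-1/L$, once $N\ge L^{C}\sigma^{2q}/\delta^2$. Here $C$ is an absolute constant.
\item[(b)] For uniform shifts, every neighborhood of $\Sigma$ contains a covariance $\Sigma'$ that is not a shift of $\Sigma$ and has the following property. For large $\sigma$, any test between $\Sigma$ and $\Sigma'$ with error probability below $1/3$ needs $N\ge c(\Sigma,\Sigma')\,\sigma^{2q}$, where $c(\Sigma,\Sigma')>0$.
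\end{enumerate}
\end{cor}

The proof is in Appendix~\ref{app:samples}.

\section{Summary and discussion}
For the model \eqref{eq:model}, both parts of Problem~\ref{prob} have the answer $r=L-(1+o(1))\sqrt L$.

The results have limits. They are asymptotic, the exponents in the proofs are not optimized, and we report no numerical experiments. For unequal variances, or for $r<L/2$, we prove that the algorithm finds $\Sigma$ and that $\Sigma$ is isolated, but we do not exclude distant solutions. The competing solutions above the threshold have full rank, so our negative statements do not cover estimators that are told the rank. We also leave open the real-valued model, the width of the critical window, and group actions other than cyclic shifts.

\begin{appendices}

\section{Probabilistic preliminaries}\label{app:tools}
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(L^{-D})$ for every $D$. We write $A\prec B$, or $A=O_\prec(B)$, if for every fixed $\gamma>0$ we have $|A|\le L^\gamma B$ w.o.p. When such a bound is stated for a family, it holds simultaneously for all its members. We use the following known facts.

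\begin{enumerate}
\item[(F1)] If $U$ is Haar distributed on $U(n)$ and $f$ is $\ell$-Lipschitz in the Frobenius norm, then $\mathbb P(|f-\E f|>t)\le2e^{-cnt^2/\ell^2}$~\cite[Chapter 5]{Me}. Let $n\asymp L$, and consider a family of such functions with $d$ real parameters in a ball of radius $L^{O(1)}$, which is $L^{O(1)}$-Lipschitz in the parameters. A net and a union bound give $\sup|f-\E f|\prec\ell\sqrt{d/L}$, and the same bound holds in expectation.
\item[(F2)] A polynomial $f$ of bounded degree in Gaussian variables satisfies $f\prec(\E|f|^2)^{1/2}$, by hypercontractivity~\cite{Ja}.
\item[(F3)] Consider matrices of dimension $L^{O(1)}$. A centered Gaussian matrix $A$ satisfies $\E\|A\|\le C\sqrt{\log L}\,\max(\|\E AA^*\|,\|\E A^*A\|)^{1/2}$. A sum $A$ of independent PSD matrices, each of norm at most $R$, satisfies $\|A\|\prec\|\E A\|+R$~\cite[Chapters 4 and 5]{Tr}.
\item[(F4)] Let $\mathbf G,g,h$ be a standard real Gaussian linear map and standard Gaussian vectors, all independent. For compact sets in the unit balls and continuous $\psi$, Gordon's inequality~\cite{Go,TOH} gives
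\[
\E\min_v\max_u\big[\ip{\mathbf Gv}u+\psi(v,u)\big]\ge\E\min_v\max_u\big[|v|\ip gu+|u|\ip hv+\psi(v,u)\big]-1 .
\]
\item[(F5)] The singular values of an $L\times j$ standard Gaussian matrix, $j\le L$, are within $\sqrt j+t$ of $\sqrt L$, except with probability $2e^{-ct^2}$.
\end{enumerate}

Put $p_j=\sum_l\lambda_l^j$. Since $p_2=1$, we have $p_1\le\sqrt r$ and $\max\lambda_l\le\kappa/\sqrt r$. Hence
\begin{equation}\label{eq:p}
p_3\ge p_2^2/p_1\ge r^{-1/2},\qquad p_j\le\min\{1,(\kappa/\sqrt r)^{j-2}\}\quad(j\ge2).
\end{equation}
Also, w.o.p.,
\begin{equation}\label{eq:norms}
\tr\Sigma\le2L\sqrt r,\qquad\|\Sigma\|\le9\kappa L/\sqrt r .
\end{equation}

For $z\in\cZ$ let $\hat z_s=L^{-1/2}\sum_mz_m\omega^{sm}$. The vector $\hat z$ is real, $|\hat z|=|z|$, $\sum_s\hat z_s=0$, and
\begin{equation}\label{eq:fourier}
z\circ A=L^{-1/2}\sum_s\hat z_s\,R_sAR_s^* .
\end{equation}
Let $\cC=\{z\in\cZ:|z|\le2,\ |\re z|_1\le L^\alpha\}$. For $z\in\cC$ we have $|\hat z_0|\le L^{\alpha-1/2}$.

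\begin{lem}[Trace bound]\label{lem:trace}
Let $\Pi=U\Pi_0U^*$ and $\Theta=U\Theta_0U^*$, with $U$ Haar on $U(L)$. Suppose that $\Pi_0$ is a diagonal projection of rank $j$ and that $\Theta_0=\Pi_0\Theta_0$ is diagonal and PSD. Then $\tr\big(\Pi(z\circ\Theta)\big)\prec L^{\alpha-1}j\|\Theta\|$ for all $z\in\cC$.
\end{lem}

\begin{proof}
Let $h_s=|\Pi_0U^*R_sU\Theta_0^{1/2}|$. For $s\ne0$, $R_s$ is a traceless unitary. So the entries of $U^*R_sU$ have second moment $1/(L+1)$ on the diagonal and $L/(L^2-1)$ off it. Hence $m_*=\E h_s^2$ does not depend on $s\neq0$, and $m_*\le2j^2\|\Theta\|/L$. The function $h_s$ is $2\|\Theta\|^{1/2}$-Lipschitz, so (F1) gives $h_s^2-m_*\prec j\|\Theta\|/L$.

By \eqref{eq:fourier} and $\sum_s\hat z_s=0$, the trace equals $L^{-1/2}\sum_s\hat z_s(h_s^2-m_*)$. The term $s=0$ is at most $2L^{\alpha-1}j\|\Theta\|$ in modulus. The other terms contribute $O_\prec(j\|\Theta\|/L)$ by Cauchy--Schwarz.
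\end{proof}

\paragraph{Polygon sums.} For real diagonal matrices $\Lambda_e$, Wick's formula reads
\begin{equation}\label{eq:wick}
\E\prod_e(V\Lambda_eV^*)[i_e,j_e]=\sum_\pi\mathbf 1\{j_e=i_{\pi(e)}\text{ for all }e\}\prod_{\text{cycles }\Gamma\text{ of }\pi}\tr\prod_{e\in\Gamma}\Lambda_e ,
\end{equation}
where $\pi$ runs over the permutations of the edges $e=(i_e,j_e)$. We apply it to products of \emph{polygon sums}. A polygon sum is the product of the entries along a closed polygon with distinct vertices, summed over translates of the polygon. Three observations suffice.
\begin{itemize}
\item A contributing $\pi$ has no fixed point.
\item The permutation $\pi$ links the polygons into connected components. Each component admits at most $L$ choices of translates.
\item On a polygon that forms a component by itself, $\pi$ must go around the polygon.
\end{itemize}
In particular, the variance of a polygon sum comes only from those $\pi$ that link it to its conjugate.

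\begin{lem}\label{lem:polygons}
For $m\neq0$ and any deterministic $J\subset\mathbb Z_L$,
\begin{equation}\label{eq:digon}
\sum_{i\in J}|\Sigma[i,i+m]|^2=|J|+O_\prec(\sqrt L).
\end{equation}
For distinct nonzero $m,m'$, and with $W=VV^*$,
\begin{equation}\label{eq:mixed}
g(m,m'):=\sum_i\Sigma[i,i+m]\,W[i+m,i+m']\,\Sigma[i+m',i]=L+O_\prec(\sqrt{Lr}).
\end{equation}
\end{lem}

\begin{proof}
The means are $|J|p_2$ and $Lp_2$. In the first sum every cycle has weight at most $1$, so the variance is $O(L)$. In the second, a cycle containing $j$ edges of $W$ has weight at most $r^{j/2}$, because $p_0=r$ requires $j\ge2$ and $p_1\le\sqrt r$ requires $j\ge1$. The variance involves two edges of $W$, so it is $O(Lr)$. Now apply (F2).
\end{proof}

\section{Proof of Lemma~\ref{lem:moments}}\label{app:step1}
Given row $j$ of $V$, each $\Sigma[i,j]$ with $i\ne j$ is complex Gaussian with variance $s_j=\sum_l\lambda_l^2|V[j,l]|^2$. Since $\max\lambda_l^2\ge1/L$, we have $\mathbb P(s_j<L^{-3})\le L^{-2}$. If $s_j\ge L^{-3}$, then $\Sigma[j,j]\ge L^{-3}$, and $|\Sigma[i,j]|<L^{-3}$ has conditional probability at most $L^{-3}$. Also $\Sigma[j,j]\prec\sqrt L$. A union bound proves the first claim.

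Put $d_m[j]=\Sigma[j,j+m]$. By Wick's formula for $x$ (see~\cite{LS}), $P_y=d_0$ and
\begin{equation}\label{eq:tri}
T_y[j,j+m,j+m+l]=d_m[j]\overline{d_m[j+l]}+d_l[j]\overline{d_l[j+m]} .
\end{equation}
These expressions do not change when $\Sigma$ is replaced by $c\circ\Sigma$.

Conversely, the case $l=0$ of \eqref{eq:tri} gives every $|d_m[j]|$. The case $m=l=1$ gives $d_1[j]\overline{d_1[j+1]}$. Marching in $j$ then gives $d_1$ up to a unit factor. Next, the case $l=1$ gives $d_m[j]\overline{d_m[j+1]}$, and hence $d_m$ up to a unit factor.

We use this for $1\le m\le L/2$ and fill in the other diagonals by Hermitian symmetry. If $L$ is even, we choose the unit factor of $d_{L/2}$ so that $d_{L/2}[0]\,d_{L/2}[L/2]>0$, which determines it up to sign, and then take the Hermitian part. All moduli lie in $[L^{-3},L]$. So each modulus and each phase increment is computed with error $L^{O(1)}\xi$, and at most $L$ increments are added. This proves the lemma.

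With noise, $d_0$ is replaced by $d_0+\sigma^2$. This adds $\sigma^2$ to $P_y$, and adds
\[
(\mathbf 1_{m=0}+\mathbf 1_{l=0})\big(\sigma^2d_0[j]+\sigma^2d_0[j+m+l]+\sigma^4\big)
\]
to \eqref{eq:tri}. Both biases can be subtracted. \qed

\section{Proof of Proposition~\ref{prop:anchor}}\label{app:anchor}
\paragraph{The tetrahedral average.} We claim that
\begin{equation}\label{eq:bconc}
b_\Sigma(m,n)=(Lp_3)^3\big(1+O_\prec(L^{-1/2})\big).
\end{equation}
The triangle sum $t_\Sigma(m,n)$ has the multiset of steps $\{m,n,-m-n\}$. Its conjugate is a triangle sum with the negated steps. Call two triangles \emph{opposite} if their multisets of steps are negatives of each other.

Apply \eqref{eq:wick} to a product of at most six triangle sums, each divided by $Lp_3$. A component with one triangle contributes exactly $1$. By \eqref{eq:p}, a component with $q\ge2$ triangles and $j\le3q/2$ cycles contributes at most
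\[
\frac{L\,(\kappa/\sqrt r)^{3q-2j}}{(Lp_3)^q}=O\big(L^{1-q}\,r^{\,j-q}\big).
\]
This is $O(1/L)$ unless $q=2$ and $j=3$. In that case it is $O(1)$, and each edge of one triangle is the reverse of an edge of the other, so the two triangles are opposite. Thus the expectation of the product is always $O(1)$, and it is $1+O(1/L)$ if no two triangles are opposite.

The triangles in the term $p$ of \eqref{eq:tetra} have the steps
\[
\{m,\ n+p,\ -m-n-p\},\qquad\{n,\ p,\ -n-p\},\qquad\{-m-n,\ -p,\ m+n+p\}.
\]
No two of the constant steps $m,n,-m-n$ are negatives of each other. So two of these triangles are opposite for only $O(1)$ values of $p$. For fixed $p$, one of them is opposite to a triangle of the conjugated term $p'$ for only $O(1)$ values of $p'$. Hence $b_\Sigma/(Lp_3)^3$ has mean $1+O(1/L)$ and second absolute moment $1+O(1/L)$. Now (F2) gives \eqref{eq:bconc}.

We have $Lp_3\ge1$, and $b_X$ is a polynomial of degree nine in entries of size $O(L)$. So for $C_2$ large, all the errors $\beta(m,n)\,\overline{c_mc_n}\,c_{m+n}$ have argument at most some $\delta\prec L^{-1/2}$ in modulus.

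\paragraph{The recursion.} We show that any such bound $\delta$ implies
\begin{equation}\label{eq:round}
\min_s|a-c\chi_s|_\infty=O(\delta\log L),
\end{equation}
which finishes the proof. By \eqref{eq:march} we can write $\gamma_m=c_me^{\imath e_m}$ with real numbers $e_m$ satisfying $|e_m-e_{m'}-e_{m-m'}|\le\delta$.

Let $2^J\le L<2^{J+1}$ and $\theta=2^{-J}e_{2^J}$. Since $|2^{-j-1}e_{2^{j+1}}-2^{-j}e_{2^j}|\le2^{-j-1}\delta$, we get $|e_{2^j}-2^j\theta|\le\delta$ for $j\le J$. Binary expansion then gives $|e_m-m\theta|\le(2J+1)\delta$ for all $m\le L$. Hence $|e_m-me_L/L|\le(4J+2)\delta$. Since $\gamma_L=e^{\imath e_L}$, there is an $s$ with $a_m=c_m\omega^{-sm}e^{\imath(e_m-me_L/L)}$ for all $m$. This is \eqref{eq:round}. \qed

\section{Proof of Proposition~\ref{prop:kernel} for $r\le L^{0.99}$}\label{app:low}
Only part (a) applies. Let $z\in\cC$ be a unit vector and put $A=z\circ\Sigma$. Let $\Pi$ project onto the range of $\Sigma$, and put $M=(I-\Pi)A(I-\Pi)$. All the estimates below are uniform in $z$.

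By \eqref{eq:digon}, $|A|^2=(1+o(1))L$. By (F5), $\Pi\preceq4W/L$ with $W=VV^*$. Extend the definition \eqref{eq:mixed} to $m=m'$, where $g(m,m)\prec rL$. Using $|\sum_mz_m|\le L^\alpha$ and $|z|_1^2\le L$, we find
\[
|\Pi A|^2\le\frac4L\tr(AWA)=\frac4L\sum_{m,m'\ne0}z_m\overline{z_{m'}}\,g(m,m')\prec L^{2\alpha}+r+\sqrt{Lr}\prec L^{0.995}.
\]
Hence $|M|\ge|A|-2|\Pi A|\ge\sqrt L/2$.

On the other hand, $\tr A=0$. Lemma~\ref{lem:trace}, applied conditionally on the spectrum of $\Sigma$, and \eqref{eq:norms} give
\[
\tr M=-\tr(\Pi A)\prec L^\alpha\sqrt r\le L^{0.496}.
\]
The absolute values of the negative eigenvalues of $M$ sum to $(|M|_*-\tr M)/2\ge\sqrt L/8$. So $M$ has an eigenvalue at most $-1/(8\sqrt L)$, and its eigenvector lies in $\ker\Sigma$. \qed

\section{Proof of Proposition~\ref{prop:kernel} for $r>L^{0.99}$}\label{app:high}
\subsection{Decomposition of the covariance}
Let $k=\lfloor(1+\varepsilon)\sqrt L\rfloor$ in part (a) and $k=\lceil(1-\varepsilon)\sqrt L\rceil$ in part (b), and put $n=L-k$. Write $\Sigma=U\diag(e_1\le\dots\le e_L)U^*$, with $U$ Haar and independent of the spectrum. Let $K$ consist of the first $k$ columns of $U$, and put $P=KK^*$ and $Q=I-P$. The range of $K$ is contained in $\ker\Sigma$ in part (a), and contains $\ker\Sigma$ in part (b).

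Let $\tau$ and $\rho^2$ be the mean and the variance of $e_{k+1},\dots,e_L$. Then
\[
\Sigma=\tau I-KDK^*+\rho S,\qquad D=\diag(\tau-e_i)_{i\le k},\qquad 0\preceq D\preceq\tau I,
\]
and $D=\tau I$ in part (a). Given $K$ and the spectrum, $S=QSQ$ is a Haar conjugate, on the range of $Q$, of a fixed traceless matrix with $|S|^2=n$. By \eqref{eq:norms} and \eqref{eq:digon}, w.o.p.\ $\tau\le3\sqrt L$ and
\[
n\rho^2=|\Sigma-\tau I|^2-|D|^2\ge\sum_{i\ne j}|\Sigma[i,j]|^2-k\tau^2\ge L^2/2 .
\]
Therefore
\begin{equation}\label{eq:spec}
\rho\ge\sqrt{L/2},\qquad\tau/\rho=O(1),\qquad\|S\|\le\|\Sigma\|/\rho=O(L^{0.005}).
\end{equation}

Let $\mathbb H_k$ be the Euclidean space of $k\times k$ Hermitian matrices, with orthonormal basis $(E_a)$. For $z\in\cZ$ and $Y\in\mathbb H_k$, put $H=KYK^*$ and
\[
B(z,Y)=\sqrt L\;\overline z\circ H=\sum_s\hat z_s\,R_s^*HR_s,\qquad M_s=K^*R_sK,\qquad N_s=\frac{\sqrt n}\rho M_sDM_s^* .
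\]
Since $\tr B(z,Y)=0$, we have
\begin{equation}\label{eq:split}
\frac{\sqrt{nL}}\rho\,\ip Y{K^*(z\circ\Sigma)K}=Z(z,Y)-\Psi(z,Y),
\end{equation}
where
\[
Z(z,Y)=\sqrt n\,\ip{B(z,Y)}S,\qquad\Psi(z,Y)=\sum_s\hat z_s\ip Y{N_s}.
\]
Finally, with $H'=KY'K^*$, put $f_m(Y,Y')=L\sum_i\overline{H[i,i+m]}\,H'[i,i+m]$. Then
\begin{equation}\label{eq:cov}
\ip{B(z,Y)}{B(z',Y')}=\sum_mz_m\overline{z'_m}\,f_m(Y,Y'),\qquad\frac1L\sum_mf_m(Y,Y')=\ip Y{Y'} .
\end{equation}

\subsection{The geometry of $K$}
Call $z$ \emph{flat} if $|z|_\infty\le L^{-0.48}$.

\begin{lem}\label{lem:geom}
The following hold w.o.p., for all $z\in\cZ$ with $|z|\le2$ and all $Y,Y'$ in the unit ball of $\mathbb H_k$.
\begin{enumerate}
\item[(a)] $k/(2L)\le P[i,i]\le2k/L$ for all $i$. Also $\mu:=\max_{s\ne0}\|M_s\|\prec L^{-1/4}$ and $\sup_{|u|=1}|Ku|_4\prec L^{-1/4}$.
\item[(b)] For $m\ne0$, $f_m(Y,Y)\prec1$ and $\sum_af_m(E_a,E_a)\ge k^2/4$. In particular $|B(z,Y)|\prec1$.
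\item[(c)] $e(Y,Y'):=L^{-1}\sum_{m\ne0}|f_m(Y,Y')-\ip Y{Y'}|\prec L^{-1/8}$.
\item[(d)] $\|B(z,Y)\|\prec L^{-0.06}$ if $\|Y\|\le4/\sqrt k$, and also if both $z$ and $\hat z$ are flat.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $P[i,i]$ has the law $\mathrm{Beta}(k,L-k)$, which gives the first claim. For unit $u,u'\in\C^k$ and $s\ne0$, the function $u^*M_su'$ is centered and $2$-Lipschitz. The function $|Ku|_4$ is $1$-Lipschitz, with mean at most $(2/L)^{1/4}$. Apply (F1) with $d=O(k)$.

(b) Write $K=G(G^*G)^{-1/2}$, where $G$ is standard Gaussian with rows $g_i^*$. By (F5), $H=GY''G^*$ with $|Y''|\le4/L$. The pairs $\{i,i+m\}$ split into three matchings. Within each matching, the vectors $g_i\otimes\overline{g_{i+m}}$ are independent and isotropic. Truncate to $|g_i|^2\le2k$, which holds w.o.p., and apply (F3). This gives
\[
f_m(Y,Y)=L\sum_i|g_i^*Y''g_{i+m}|^2\prec L(L+k^2)|Y''|^2=O(1).
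\]
Moreover $\sum_af_m(E_a,E_a)=L\sum_iP[i,i]\,P[i+m,i+m]\ge k^2/4$.

(c) First suppose that $\|Y\|,\|Y'\|\le L^{-1/8}$. Let $w\in\C^L$ satisfy $w_0=0$ and $|w|_\infty\le1$. The function $L^{-1}\sum_mw_mf_m=\ip H{w\circ H'}$ is $4L^{-1/8}$-Lipschitz in $K$. By permutation invariance, $\E f_m$ is the same for all $m\ne0$. Since $\E H[i,i]^2=((\tr Y)^2+|Y|^2)/(L(L+1))$, we have $|\E f_0|\le k+1$. So \eqref{eq:cov} gives $\E f_m=\ip Y{Y'}+O(k/L)$ for $m\ne0$. Now (F1), applied to the $O(L)$ parameters $(w,Y,Y')$, gives $e(Y,Y')\prec L^{-1/8}$.

Next let $Y=uu^*$ with $|u|=1$, and let $Y'$ be arbitrary. Put $x=Ku$ and $y_s=M_s^*u$. By Cauchy--Schwarz and Parseval,
\[
e(Y,Y')^2\le\sum_{s\ne0}|\ip H{R_sH'R_s^*}|^2=\sum_{s\ne0}|y_s^*Y'y_s|^2\le\mu^2\Big\|\sum_sy_sy_s^*\Big\| .
\]
Here $\sum_sy_sy_s^*=L\,K^*\diag(|x_i|^2)K$, whose norm is $O_\prec(1)$ by (a). So $e(uu^*,Y')\prec L^{-1/4}$.

In general, split $Y$ and $Y'$ according to whether their eigenvalues exceed $L^{-1/8}$ in modulus. The large parts have nuclear norm at most $L^{1/8}$. As $e$ is symmetric and is a seminorm in each argument, (c) follows.

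(d) We have
\begin{equation}\label{eq:Bop}
\|B(z,Y)\|\le\|Y\|\,\Big\|\sum_s|\hat z_s|\,R_s^*PR_s\Big\|,\qquad\sum_sR_s^*PR_s=L\diag(P)\preceq2kI .
\end{equation}
The indices with $|\hat z_s|\le L^{-3/8}$ contribute $O(L^{1/8})$ to the norm of the sum. On the remaining indices, $\hat z$ has $\ell_1$ norm at most $4L^{3/8}$. Their contribution is the norm of the Gram matrix with blocks $|\hat z_s\hat z_t|^{1/2}M_{s-t}$, which is at most $2+4\mu L^{3/8}\prec L^{1/8}$. So $\|B\|\prec L^{-1/8}$ when $\|Y\|\le4/\sqrt k$.

Now let $z$ and $\hat z$ be flat. For $Y=uu^*$ with $|u|=1$, write $x=Ku=x'+x''$, where $x''$ keeps the entries of modulus at most $L^{-1/3}$. Then $|x'|^2\le L^{2/3}|x|_4^4\prec L^{-1/3}$. The circulant matrix $(\overline{z_{j-i}})_{i,j}$ has norm $\sqrt L|\hat z|_\infty\le L^{0.02}$. Hence
\[
\|B(z,uu^*)\|\le\sqrt L\,|x''|_\infty^2\,L^{0.02}+\sqrt L\,|z|_\infty\,|xx^*-x''x''^*|\prec L^{0.02-1/6}.
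\]
For general $Y$, split the eigenvalues at $L^{-1/12}$. Use the last bound for the large part and \eqref{eq:Bop} for the small part. This gives $\|B\|\prec L^{0.02-1/12}\le L^{-0.06}$.
\end{proof}

By \eqref{eq:spec} and Lemma~\ref{lem:geom}(a),
\begin{equation}\label{eq:N}
|N_0|\prec L^{3/4},\qquad\sum_{s\ne0}|N_s|^2\prec L^{3/2}.
\end{equation}
In part (a) of the proposition, $\Psi(z,I)=(\tau\sqrt{nL}/\rho)\tr(P(z\circ P))$. So Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:PsiI}
\Psi(z,I/\sqrt k)\prec L^{0.251}\qquad(z\in\cC).
\end{equation}

From now on we condition on $K$ and on the spectrum, and assume all these estimates. The symbol $\prec$ then hides a factor $L^\gamma$, with $\gamma>0$ fixed and as small as we wish.

\subsection{Comparison with a Gaussian process}
A centered process $(Z_x)$ has \emph{Stein kernel} $\Gamma$ if
\[
\E[Z_xF(Z)]=\sum_{x'}\E[\Gamma(x,x')\,\partial_{x'}F(Z)]
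\]
for every smooth function $F$ of finitely many coordinates with bounded derivatives. The covariance of a Gaussian process is a Stein kernel for it. The next lemma is a version of results in~\cite{Ch,PT}.

\begin{lem}\label{lem:compare}
Let $\cA\subset\cZ$ and $\cB\subset\mathbb H_k$ be compact sets in the balls of radius $2$. Let $Z$ be a process on $\cA\times\cB$ with Stein kernel $\Gamma$, let $Z'$ be a centered Gaussian process with covariance $\Gamma'$, and let $\psi$ be deterministic. Suppose that $Z$, $Z'$ and $\psi$ have expected Lipschitz constants $L^{O(1)}$. Put $\Delta=\E\sup|\Gamma-\Gamma'|$. Then, whichever of the two variables is minimized,
\[
\big|\E\min\max(Z+\psi)-\E\min\max(Z'+\psi)\big|=O\big(1+\sqrt{\Delta L\log L}\big).
\]
\end{lem}

\begin{proof}
At a cost of $O(1)$, pass to nets whose product has $N_*=e^{O(L\log L)}$ points. For $\theta>0$ let
\[
F(X)=-\frac1\theta\log\sum_i\Big(\sum_je^{\theta(X_{ij}+\psi_{ij})}\Big)^{-1}.
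\]
This is within $\theta^{-1}\log N_*$ of $\min_i\max_j(X+\psi)$. The absolute values of the entries of its Hessian sum to at most $4\theta$. Take $Z'$ independent of $(Z,\Gamma)$. Then
\[
\frac d{dt}\,\E F\big(\sqrt t\,Z+\sqrt{1-t}\,Z'\big)=\frac12\sum_{x,x'}\E\big[(\Gamma-\Gamma')(x,x')\,\partial_x\partial_{x'}F\big],
\]
which is at most $2\theta\Delta$ in modulus. Optimize over $\theta$.
\end{proof}

Let $\mathcal G(z,Y)=\ip G{B(z,Y)}$, where $G$ is a standard Gaussian element of $\mathbb H_L$. The covariance of $\mathcal G$ is \eqref{eq:cov}.

\begin{lem}\label{lem:gauss}
Let $\cA\subset\cC$ be compact, and let $\cB$ be a compact subset of the unit ball of $\mathbb H_k$. Suppose that $\|B(z,Y)\|\prec L^{-0.06}$ on $\cA\times\cB$. Then, for either sign and whichever variable is minimized,
\[
\E\min\max\pm(Z-\Psi)=\E\min\max(\mathcal G\mp\Psi)+O_\prec(L^{0.475}).
\]
Moreover, $\min\max\pm(Z-\Psi)$ deviates from its mean by more than $t$ with probability at most $2\exp(-t^2L^{-0.011})$.
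\end{lem}

\begin{proof}
Write $\widetilde B=QB(z,Y)Q$ and $\widetilde B'=QB(z',Y')Q$. Let $U'\in U(n)$ be the Haar matrix that conjugates $S$. The matrix $S$ is a $2\|S\|$-Lipschitz function of $U'$. So the min--max is $O_\prec(\sqrt n\|S\|)$-Lipschitz, and the last claim follows from (F1) and \eqref{eq:spec}.

\emph{From Haar to Gaussian.} Let $(F_a)$ be an orthonormal basis of the Hermitian operators on the range of $Q$. Let $\partial_a$ be the derivative along $S\mapsto e^{\imath tF_a}Se^{-\imath tF_a}$. Since $\sum_aF_aAF_a=(\tr A)I$ and $\tr S=0$, we have $\sum_a\partial_a^2S=-2nS$. Also $\partial_aZ(z,Y)=\sqrt n\,\ip{F_a}{\imath[S,\widetilde B]}$. Integration by parts against Haar measure shows that $\pm Z$ has the Stein kernel
\[
\Gamma=\tfrac12\ip{[S,\widetilde B]}{[S,\widetilde B']}.
\]
Its mean is the covariance of $Z$. As $S$ is isotropic among the traceless operators,
\[
\E\Gamma=\frac{n^2}{n^2-1}\Big(\ip{\widetilde B}{\widetilde B'}-\frac{\tr\widetilde B\,\tr\widetilde B'}n\Big)=\ip{\widetilde B}{\widetilde B'}+O_\prec(k/n).
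\]
Here we used $|\tr\widetilde B|=|\tr(PB)|\le\sqrt k|B|$. The Lipschitz constant of $\Gamma$ as a function of $U'$ is at most
\[
4\|S\|^2\big(\|\widetilde B\||\widetilde B'|+\|\widetilde B'\||\widetilde B|\big)\prec L^{-0.05}.
\]
By (F1) with $d=O(L)$, we get $\E\sup|\Gamma-\ip{\widetilde B}{\widetilde B'}|\prec L^{-0.05}$. By Lemma~\ref{lem:compare}, we may replace $\pm Z$ by $\ip G{\widetilde B}$ at a cost of $O_\prec(L^{0.475})$.

\emph{Removing the projection.} It remains to show that $\E\sup|\ip G{B-\widetilde B}|\prec L^{1/4}$. The term $s=0$ of $B$ contributes at most $|\hat z_0|\,\E|K^*GK|\le L^{\alpha-1/2}k$. The other terms form a Gaussian bilinear form in $w=(\hat z_s)_{s\ne0}$ and $Y$. Since $|A-QAQ|^2\le2|AK|^2$ for Hermitian $A$, its variance at any real $w$ and any $Y$ is at most
\[
2\Big|\sum_{s\ne0}w_sR_s^*KYM_s\Big|^2 .
\]
We bound the two parameters in (F3). For unit $Y$, the sum of the variances over the coordinate vectors $w$ is at most $2L\mu^2\prec L^{1/2}$. For unit $w$, the sum over $Y=E_a$ is at most
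\[
2\sum_{s,t\ne0}w_sw_t\,\tr(PR_{s-t})\,\ip{M_s}{M_t}.
\]
The circulant matrix $(\tr PR_{s-t})_{s,t}$ has eigenvalues $LP[i,i]\le2k$. The Gram matrix $(\ip{M_s}{M_t})_{s,t\ne0}$ has diagonal entries at most $k\mu^2\prec1$. By Schur's inequality, their entrywise product has norm $O_\prec(k)$. Now (F3) gives the claim.
\end{proof}

\subsection{Proof of part (b)}
Let $\cZ'$ be the space of purely imaginary vectors in $\cZ$. Its dimension is $d=\lfloor(L-1)/2\rfloor$, and $\hat z_0=0$ on it. Take
\[
\cA=\{z\in\cZ':\ |z|\le1,\ z\text{ and }\hat z\text{ flat}\},\qquad\cB=\{Y\succeq0:|Y|=1\}.
\]
By \eqref{eq:cov} and Lemma~\ref{lem:geom}(c), the covariance of $\mathcal G$ on $\cA\times\cB$ is $\ip z{z'}\ip Y{Y'}+O_\prec(L^{-0.085})$. Lemmas~\ref{lem:gauss} and~\ref{lem:compare}, followed by (F4), give
\[
\E\min_{Y}\max_{z}(Z-\Psi)\ge\E\min_Y\max_z\big[\ip hz+|z|\ip gY-\Psi(z,Y)\big]-O_\prec(L^{0.475}),
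\]
where $h\in\cZ'$ and $g\in\mathbb H_k$ are standard Gaussian.

Choose $z=h/|h|$ when this lies in $\cA$, which happens w.o.p., and $z=0$ otherwise. Then $\E\ip hz=(1-o(1))\sqrt{L/2}$. For every $Y\in\cB$ we have $|z|\ip gY\ge-|g_-|$, where $g_-$ is the negative part of $g$. By symmetry $\E|g_-|^2=k^2/2$. By \eqref{eq:N},
\[
\E\sup_Y\Psi(z,Y)^2\le\frac1d\sum_{s\ne0}|N_s|^2\prec L^{1/2}.
\]
So the expected min--max is at least $\sqrt{L/2}-k/\sqrt2-o(\sqrt L)\ge\varepsilon\sqrt L/2$. By the concentration in Lemma~\ref{lem:gauss}, the min--max is positive w.o.p.

By \eqref{eq:split}, no nonzero $Y\succeq0$ is then orthogonal to the subspace $\{K^*(z\circ\Sigma)K:z\in\cZ'\}$. By the separation theorem, this subspace contains a positive definite matrix. Since the range of $K$ contains $\ker\Sigma$, part (b) follows. \qed

\subsection{Proof of part (a)}
Take $\cB=\{Y\succeq0:\ |Y|\le1,\ \|Y\|\le4/\sqrt k\}$. We must now treat all unit $z\in\cC$, including those that are not flat.

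\paragraph{Splitting off the large coordinates.} Let $u$ consist of the coordinates of $z$ of modulus above $L^{-0.48}$, with real and imaginary parts rounded toward zero to multiples of $L^{-10}$. There are at most $L^{0.96}$ such coordinates. Let $v$ consist of the other coordinates, scaled down so that $t=|v|$ is rounded down to a multiple of $L^{-10}$. Then $z$ is within $L^{-9}$ of the set
\[
\cA_{u,t}=\{u+v\in\cC:\ v\in\cZ\text{ is flat},\ v=0\text{ on the support of }u,\ |v|=t\}.
\]
At most $\exp(O(L^{0.96}\log L))$ pairs $(u,t)$ occur. Each has $|u|\le1$, $t\le1$ and $|u|^2+t^2\ge1/2$. We claim that for each of them
\begin{equation}\label{eq:goal}
\E\min_{z\in\cA_{u,t}}\max_{Y\in\cB}(\Psi-Z)\ge\frac\varepsilon3L^{0.49}.
\end{equation}

Assume this for the moment. The concentration in Lemma~\ref{lem:gauss} survives a union bound over $(u,t)$, since $0.98-0.011>0.96$. So w.o.p.\ every unit $z\in\cC$ has some $Y\in\cB$ with $(Z-\Psi)(z,Y)\le-\varepsilon L^{0.49}/4$. By \eqref{eq:split}, \eqref{eq:spec} and $\tr Y\le\sqrt k$, the matrix $K^*(z\circ\Sigma)K$ then has an eigenvalue below $-c\varepsilon L^{-0.26}\le-1/L$. This is part (a).

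\paragraph{Reduction to an auxiliary problem.} Fix $(u,t)$. The vectors $u$ and $v$ have disjoint supports. By \eqref{eq:cov} and Lemma~\ref{lem:geom}(c), the covariance of $\mathcal G$ at $(u+v,Y)$ and $(u+v',Y')$ is
\[
\ip{B(u,Y)}{B(u,Y')}+\ip v{v'}\ip Y{Y'}+O_\prec(L^{-0.085}).
\]
Let $\zeta\in\mathbb H_k$ be centered Gaussian with the first term as its covariance. By Lemma~\ref{lem:geom}(b),
\begin{equation}\label{eq:zeta}
\E\ip\zeta A^2\prec|u|^2|A|^2\quad(A\in\mathbb H_k),\qquad\E|\zeta|^2\ge|u|^2k^2/4 .
\end{equation}
Apply Lemmas~\ref{lem:gauss} and~\ref{lem:compare}, and then (F4) conditionally on $\zeta$. Up to $O_\prec(L^{0.475})$, the left side of \eqref{eq:goal} is at least
\[
\E\min_v\max_Y\big[t\ip gY+|Y|\ip hv+\ip\zeta Y+\Psi(u+v,Y)\big],
\]
where $g\in\mathbb H_k$ and $h\in\cZ$ are standard Gaussian, and $g,h,\zeta$ are independent. Since $|\re v|_1\le L^\alpha$,
\[
\E\sup_v|\ip hv|\le t\,\E|\operatorname{Im}h|+L^\alpha\,\E|\re h|_\infty\le t\sqrt{L/2}+O_\prec(L^\alpha).
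\]

We will choose $Y$ as a function of $(g,\zeta)$, of the form
\begin{equation}\label{eq:form}
Y=\theta I+Y^\circ,\qquad|\theta|\le k^{-1/2},\qquad|Y^\circ|\le1,\qquad\E\ip{Y^\circ}A^2\prec|A|^2/k^2\quad(A\in\mathbb H_k).
\end{equation}
For such $Y$, the bounds \eqref{eq:PsiI} and \eqref{eq:N} give
\[
\E\sup_{z\in\cC}|\Psi(z,Y)|\prec L^{0.251}+L^{\alpha-1/2}|N_0|+\Big(k^{-2}\sum_{s\ne0}|N_s|^2\Big)^{1/2}\prec L^{0.251}.
\]
Hence the left side of \eqref{eq:goal} is at least
\begin{equation}\label{eq:aux}
t\,\E\ip gY+\E\ip\zeta Y-t\sqrt{L/2}-O_\prec(L^{0.475}).
\end{equation}

\paragraph{The case $t\ge L^{-0.01}$.} Let $Y=g_+/|g_+|$ if this lies in $\cB$, and $Y=0$ otherwise. The first alternative holds w.o.p., because $|g_+|=(1+o(1))k/\sqrt2$ and $\|g\|\le2.5\sqrt k$. The law of $Y$ is unitarily invariant, so \eqref{eq:form} holds with $Y^\circ$ the traceless part of $Y$. We have $\E\ip\zeta Y=0$ and $\E\ip gY=(1+\varepsilon+o(1))\sqrt{L/2}$. So \eqref{eq:aux} is at least $\varepsilon L^{0.49}/2$.

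\paragraph{The case $t<L^{-0.01}$.} Here $|u|\ge1/2$. By \eqref{eq:zeta} and a net on the unit sphere of $\C^k$, we have $\|\zeta\|\le|u|L^{0.005}\sqrt k$ w.o.p. On this event let
\[
Y=\frac1{2\sqrt k}\Big(I+\frac\zeta{|u|L^{0.005}\sqrt k}\Big),
\]
and otherwise let $Y=0$. Then $0\preceq Y\preceq I/\sqrt k$, so $Y\in\cB$. The bounds \eqref{eq:form} follow from \eqref{eq:zeta}. We have $\E\ip gY=0$. By the symmetry of $\zeta$ and \eqref{eq:zeta},
\[
\E\ip\zeta Y\ge(1-o(1))\frac{|u|\,k}{8L^{0.005}}\ge\frac{L^{0.495}}{20}.
\]
This dominates $t\sqrt{L/2}\le L^{0.49}$. So \eqref{eq:goal} holds in both cases. \qed

\section{Proof of Theorem~\ref{thm:transition}(iii)}\label{app:global}
For $c\in\cU$ let $\mathrm{Def}(c)=\sum_{m,n}|1-c_mc_n\overline{c_{m+n}}|^2$. Write $c=\sum_sw_s\chi_s$, where the $w_s$ are real and $\sum_sw_s^2=1$. As in the Fourier analysis of linearity testing,
\[
\mathrm{Def}(c)=2L^2\Big(1-\sum_sw_s^3\Big)\ge2L^2(1-\max_sw_s)=L\min_s|c-\chi_s|^2 .
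\]
By \eqref{eq:isolated}, applied to $c\overline{\chi_s}$, it suffices to exclude $c\circ\Sigma\succeq0$ for all $c$ with $\mathrm{Def}(c)\ge2L^{1+\alpha}$.

\paragraph{A square block.} Choose disjoint index sets $I_1,I_2$ with $|I_1|+|I_2|=r$ such that, whenever $m,n,m+n\ne0$, the set
\[
J(m,n)=\{i:\ i\in I_1,\ i+m\in I_1,\ i+m+n\in I_2\}
\]
has at least $L/200$ elements. Such sets exist. Put each index in $I_1$ with probability $1/5$ and in $I_2$ with probability $1/5$, apply the bounded differences inequality, and then enlarge $I_2$.

Let $W$ be the principal submatrix of $VV^*=\sqrt r\,\Sigma$ on $I_1\cup I_2$, and let $W_1$ be its block on $I_1$. Then $W$ is a square complex Wishart matrix, with density $p(W)\propto e^{-\tr W}\mathbf 1\{W\succ0\}$. By \eqref{eq:digon} and (F5), for a constant $c_0>0$ the event
\[
\mathcal T=\Big\{\|W_1\|\le9L,\ \text{ and }\sum_{i\in J(m,n)}|W[i,i+m]|^2\ge c_0L^2\ \text{ whenever }m,n,m+n\neq0\Big\}
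\]
holds w.o.p. It depends only on $W_1$.

Take an $L^{-4}$-net of $\cU$ in the sup norm, of size $e^{O(L\log L)}$. W.o.p.\ $|W|\le9L^{3/2}$. Then any $c$ that we wish to exclude yields a net point $c'$ with $\mathrm{Def}(c')\ge L^{1+\alpha}$ and $c'\circ W+I\succ0$. So it suffices to prove, for each fixed $c$ with $\mathrm{Def}(c)\ge L^{1+\alpha}$, that
\begin{equation}\label{eq:tiny}
\mathbb P\big(\mathcal T,\ \Phi(W)\succ0\big)\le\exp(-\Omega(L^{1+\alpha/4})),\qquad\text{where }\Phi(W)=c\circ W+I .
\end{equation}

\paragraph{Change of measure.} The affine map $\Phi$ preserves volume and raises the trace by $r$. So $q(W)=p(\Phi(W))$ is a probability density, and $p=e^rq$ wherever both are positive. Let $\Phi_1$ be the block of $\Phi(W)$ on $I_1$, which is a function of $W_1$. Under $q$, the matrix $\Phi(W)$ has the Wishart law. So by (F5), the part of \eqref{eq:tiny} on which $\|\Phi_1\|>L^{1+\alpha/4}$ has probability at most $e^r\exp(-\Omega(L^{1+\alpha/4}))$. The rest has probability at most $e^{r/2}\int_{\mathcal T'}\sqrt{pq}$, where $\mathcal T'=\mathcal T\cap\{\|\Phi_1\|\le L^{1+\alpha/4}\}$.

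Condition on $W_1$, and consider the columns $W[I_1,j]$ for $j\in I_2$. Under $p$ they are independent with law $\C\mathcal N(0,W_1)$. Under $q$ they are independent with laws $\C\mathcal N(0,D_j^*\Phi_1D_j)$, where $D_j=\diag(c_{j-i})_{i\in I_1}$. The Hellinger affinity of $\C\mathcal N(0,A)$ and $\C\mathcal N(0,A')$ is
\[
\frac{\sqrt{\det A\det A'}}{\det\frac{A+A'}2}=\prod_i\Big(1-\Big(\frac{1-\mu_i}{1+\mu_i}\Big)^2\Big)^{1/2}\le\exp\Big(-\frac{|A-A'|^2}{2\|A+A'\|^2}\Big),
\]
where the $\mu_i$ are the eigenvalues of $A^{-1}A'$. On $\mathcal T$,
\[
\sum_{j\in I_2}|W_1-D_j^*\Phi_1D_j|^2\ge\sum_{m,n,m+n\ne0}|1-c_mc_n\overline{c_{m+n}}|^2\sum_{i\in J(m,n)}|W[i,i+m]|^2\ge c_0L^2\,\mathrm{Def}(c),
\]
because the terms of $\mathrm{Def}(c)$ in which $m$, $n$ or $m+n$ is zero vanish. Integrating out variables can only increase the affinity, by Cauchy--Schwarz. Hence
\[
\int_{\mathcal T'}\sqrt{pq}\le\exp\big(-\Omega(L^{-\alpha/2}\,\mathrm{Def}(c))\big)\le\exp(-\Omega(L^{1+\alpha/2})).
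\]
This proves \eqref{eq:tiny}. \qed

\section{Proof of Corollary~\ref{cor:samples}}\label{app:samples}
(a) By Chebyshev's inequality and a union bound, with probability $1-1/L$ every empirical moment of order $j\le6$ has error at most $L^{O(1)}\sigma^j/\sqrt N$. After the bias is removed, the power spectrum and the trispectrum have error at most $L^{O(1)}\sigma^4/\sqrt N$. For $q=4$, apply Theorem~\ref{thm:alg}.

For $q=6$, compute $X\approx c\circ\Sigma$ by Lemma~\ref{lem:moments}. When $m,n,m+n\ne0$, Wick's formula gives the shift-invariant sixth moment
\[
\E\big[y_0^3\,\overline{y_my_ny_{-m-n}}\big]=6\,\Sigma[0,m]\,\Sigma[0,n]\,\Sigma[0,-m-n].
\]
Divide $X[0,m]X[0,n]X[0,-m-n]$ by the empirical version of this moment, and let $\beta(m,n)$ be the phase of the quotient. It equals $c_mc_n\overline{c_{m+n}}$ up to an error $L^{O(1)}\sigma^6/\sqrt N$. Compute $a$ by \eqref{eq:march} and output $\overline a\circ X$. The bound \eqref{eq:round} completes the proof.

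(b) For $q=4$, let $\Sigma'=\Omega\Sigma\Omega^*$, where $\Omega$ is a nonscalar diagonal unitary close to $I$. For $q=6$, take $\Sigma'$ on the curve of Theorem~\ref{thm:transition}(ii). With uniform shifts, the only nonzero moments of $R_sx$ of order at most five are the power spectrum and the trispectrum. So the two laws of $R_sx$ share all moments of order below $q$.

The rest is the standard moment expansion (see~\cite{BNR}). Let $p,p'$ be the two densities of $y$, and let $\varphi$ be the density of the noise. For large $\sigma$ we have $p'\ge\det(I+\Sigma'/\sigma^2)^{-1}\varphi\ge\varphi/2$. Let $\Delta_j$ be the difference of the $j$th real moment tensors of the two laws of $R_sx$. Then
\[
\chi^2(p\,\|\,p')\le2\int\frac{(p-p')^2}\varphi=2\sum_{j\ge q}\Big(\frac2{\sigma^2}\Big)^j\frac{|\Delta_j|^2}{j!}=O(\sigma^{-2q}),
\]
since $|\Delta_j|^2\le C(\Sigma,\Sigma')^j\,j!$. The Kullback--Leibler divergence between the laws of $N$ observations is therefore $O(N\sigma^{-2q})$, and Pinsker's inequality finishes the proof. \qed

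\end{appendices}

\end{document}
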